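\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{section}

\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\pagestyle{plain}

\title{The weight four generator for orbifolds of Gaiotto-Rap\v{c}\'ak $Y$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal two-parameter algebra $\cW(c,\lambda)$ and its quotients, the $Y$-algebras of Gaiotto and Rap\v{c}\'ak, carry an action of $\ZZ_2$. Al-Ali and Linshaw showed that their orbifolds are generically generated by one field of weight $4$, apart from a few small cases. We give a short proof of this theorem. It uses no free field limit and no computer calculation, and it needs only the first few operator product expansions of $\cW(c,\lambda)$. The proof also shows that only finitely many polynomials in $c$ and $\lambda$ have to be inverted, as Al-Ali and Linshaw expected.
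\end{abstract}

\keywords{Vertex algebra, $\cW_{\infty}$-algebra, $Y$-algebra, orbifold}
\maketitle

\section{Introduction}
The $Y$-algebras are vertex algebras that Gaiotto and Rap\v{c}\'ak attached to junctions of interfaces in four-dimensional gauge theory \cite{GR}. They carry three integer labels and a parameter $\psi$. When one label vanishes, Creutzig and Linshaw \cite{CL} described them, up to a Heisenberg factor, by a family of cosets $\cC^{\psi}(n,m)$. For $n\geq 1$, one takes the $\cW$-algebra of $\mathfrak{sl}_{n+m}$ at level $\psi-n-m$ for a nilpotent element of Jordan type $(n,1^m)$, and forms the commutant of its affine $\mathfrak{gl}_m$. Thus $\cC^{\psi}(n,0)$ is the principal $\cW$-algebra of $\mathfrak{sl}_n$, and $\cC^{\psi}(1,1)$ is the parafermion algebra of $\mathfrak{sl}_2$. With a few exceptions, these cosets are quotients of Linshaw's two-parameter algebra $\cW(c,\lambda)$, which is freely generated by fields $L, W^3, W^4,\dots$ of weights $2,3,4,\dots$ \cite{L}.

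\subsection{Orbifolds of $Y$-algebras}
Changing the sign of $W^3$ defines an action of $\ZZ_2$ on $\cW(c,\lambda)$ and on these quotients. Strong generators for several of the resulting orbifolds were predicted in \cite{B-H}. The prediction for the $\cW_3$-algebra was confirmed in \cite{ALI}, and the one for the parafermion algebra in \cite{KL}. Recently Riesen proved a general theorem on strong finite generation of orbifolds under finite groups \cite{R}.

Here we are concerned with generation under all vertex algebra products. The main theorem of Al-Ali and Linshaw \cite[Thm. 5.4 and Cor. 5.5]{ALII} says that after a suitable localization, $W^4$ alone generates $\cW(c,\lambda)^{\ZZ_2}$, and that it generates $\cC^{\psi}(n,m)^{\ZZ_2}$ when $n\geq 4$ and $m=0$, or $n,m\geq 1$. They first find generators in the free field limit of each principal $\cW$-algebra of type $A$. They deform these to generic level, and pass to $\cW(c,\lambda)$ by letting the rank grow. Finally, they obtain the resulting infinite list of generators from $W^4$, using calculations up to weight $10$ and an induction. The deformation step does not control the localization, and they close their paper with the expectation that finitely many polynomials suffice.

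\subsection{Main result}
We give a direct proof of this theorem, with a finite localization (Theorem \ref{thm:main} and Corollary \ref{cor:main}). Write $W = W^3$, and let $\Omega_d = W_{(5-d)}W$, which has weight $d$. The proof has three steps.

\begin{enumerate}
\item By associativity alone, the fields $\Omega_d$ generate the orbifold. So there is just one field to find in each even weight, and the fields $W^i$ for $i\geq 6$ play no role.

\item Adding Virasoro terms to $W^4$ gives a field $J$ whose operator product expansion (OPE) with $W$ is linear. Applying the commutators of $W$ and $J$ to three fields produces $\lambda(8-22\lambda-5\lambda c)\,\Omega_6$.

\item For even $d\geq 8$, the product $(\Omega_6)_{(3)}\Omega_{d-2}$ equals $\Omega_d$ times a polynomial, modulo fields already obtained. The coefficient of the monomial $c$ in this polynomial is visibly positive, and we need not compute the other coefficients.
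\end{enumerate}
These steps prove the theorem of \cite{ALII}. A separate degree count shows that no localization is needed for $d>48$, which gives finiteness. We do not treat the strong generating sets that are also found in \cite{ALII}.

Several ingredients have earlier sources. Step (1) applies a standard form of associativity, for which see \cite{DM} and \cite[Section 4.5]{LL}. Raising $\Omega_d$ by a mode of $\Omega_6$ is a device from \cite{ALI}, and the mode used in (3) appears in the free field part of \cite{ALII}. That paper also obtains $L$ from $W^4_{(5)}W^4$, and finds the two factors in (2) from a determinant. Its last paragraph remarks that $W^6$ and the fields quadratic in $W$ account for the whole localization. Finally, $J$ is the density of a local integral of motion commuting with $W_{(0)}$, and such densities are familiar from quantum integrable hierarchies \cite{FF,YW}.

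\section{Vertex algebras}
Our vertex algebras are defined over commutative $\CC$-algebras, and subalgebras are understood to be submodules over the base ring. We write $a(z) = \sum_n a_{(n)}z^{-n-1}$, $\no{ab} = a_{(-1)}b$, and $\partial^{(i)} = \partial^i/i!$. We use the Borcherds identity
\begin{equation}\label{borcherds}
\sum_{i\geq 0}\binom{p}{i}(a_{(q+i)}b)_{(p+n-i)} = \sum_{i\geq 0}(-1)^i\binom{q}{i}\big(a_{(p+q-i)}b_{(n+i)} - (-1)^q\, b_{(q+n-i)}a_{(p+i)}\big),
\end{equation}
and the following standard formulas:
\begin{align}
[a_{(m)},b_{(n)}] &= \sum_{i\geq 0}\binom{m}{i}(a_{(i)}b)_{(m+n-i)}, \label{comm}\\
(\no{ab})_{(n)} &= \sum_{j\geq 0}\big(a_{(-1-j)}b_{(n+j)} + b_{(n-1-j)}a_{(j)}\big), \label{wick}\\
a_{(n)}b &= \sum_{i\geq 0}(-1)^{n+i+1}\partial^{(i)}(b_{(n+i)}a), \label{skew}\\
(\partial a)_{(n)} &= -n\,a_{(n-1)},\qquad a_{(n)}\partial b = \partial(a_{(n)}b) + n\,a_{(n-1)}b. \label{deriv}
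\end{align}
We refer to \eqref{skew} as skew-symmetry.

\begin{lemma}\label{lem:pairs}
Let $\cV$ be a vertex algebra generated by one field $W$, and let $\theta$ be an automorphism with $\theta(W) = -W$. Then the fixed point subalgebra $\cV^{\theta}$ is generated by the fields $W_{(n)}W$, $n\in\ZZ$.
\end{lemma}

\begin{proof}
Let $\cU\subseteq \cV^{\theta}$ be the subalgebra generated by these fields. Since $\cV$ is spanned by the words $W_{(n_1)}\cdots W_{(n_r)}1$, the words of even length span $\cV^{\theta}$. So it is enough to show that $W_{(m)}W_{(n)}u\in\cU$ for all $u\in\cU$ and $m,n\in\ZZ$.

Choose $p$ such that $W_{(k)}u = 0$ for $k\geq p$. Apply \eqref{borcherds} to $u$, with $a=b=W$ and $q = m-p$. The left side lies in $\cU$, so
$$\sum_{i\geq 0}(-1)^i\binom{m-p}{i}W_{(m-i)}W_{(n+i)}u\in\cU.$$
The claim is trivial for $n\geq p$, and it follows for all $n$ by descending induction.
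\end{proof}

\section{Universal two-parameter $\cW_{\infty}$-algebra}
We first list what we need from \cite[Section 5 and Appendix A]{L}. The vertex algebra $\cW(c,\lambda)$ is defined over $\CC[c,\lambda]$. It is freely generated by a Virasoro field $L$ of central charge $c$, a primary field $W = W^3$ of weight $3$, and the fields $W^i = W_{(1)}W^{i-1}$ for $i\geq 4$. There is an involution $\theta$ with $\theta(L) = L$ and $\theta(W) = -W$, which defines the action of $\ZZ_2$. The first OPEs are
\begin{equation}\label{WW}
\begin{split}
W(z)W(w) \sim{}& \frac{c/3}{(z-w)^{6}} + \frac{2L(w)}{(z-w)^{4}} + \frac{\partial L(w)}{(z-w)^{3}}\\
&+ \frac{W^4(w)}{(z-w)^{2}} + \frac{\big(\frac12\partial W^4 - \frac{1}{12}\partial^3 L\big)(w)}{z-w},
\end{split}
\end{equation}
\begin{equation}\label{WW4}
\begin{split}
W(z)W^4(w) \sim{}& \frac{\big(31-16\lambda(c+2)\big)W(w)}{(z-w)^{4}} + \frac{\frac83\big(5-2\lambda(c+2)\big)\partial W(w)}{(z-w)^{3}} + \frac{W^5(w)}{(z-w)^{2}}\\
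&+ \frac{\big(\frac25\partial W^5 + \frac{32}{5}\lambda\no{L\partial W} - \frac{48}{5}\lambda\no{(\partial L)W}\big)(w)}{z-w}\\
&+ \frac{\frac{2}{15}\big(2\lambda(c-1)-5\big)\partial^3W(w)}{z-w}.
\end{split}
\end{equation}
We need one further structure constant, from \cite[Eq. (A.3)]{L}:
\begin{equation}\label{W4W4}
W^4_{(5)}W^4 = \tfrac43\big(125-32\lambda(c+2)\big)L.
\end{equation}
With $L_m = L_{(m+1)}$, the fact that $W$ is primary reads
\begin{equation}\label{LW}
[L_m,W_{(n)}] = (2m-n+2)W_{(m+n)}.
\end{equation}

For the $Y$-algebras we use their realization as quotients of $\cW(c,\lambda)$. Given $n,m\geq 0$, put
$$t = n\psi-n-m,\qquad g_s = (t-s)(t-s\psi+s)(t+s\psi).$$

\begin{thm}\label{thm:CL} \cite[Thm. 6.1]{CL}
Suppose that $m\geq 1$, or that $m=0$ and $n\geq 3$. As a one-parameter vertex algebra, that is, over a localization of $\CC[\psi]$, the coset $\cC^{\psi}(n,m)$ is the simple graded quotient of the specialization of $\cW(c,\lambda)$ at
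\begin{equation}\label{curve}
c(\psi) = -\frac{g_1}{\psi(\psi-1)},\qquad \lambda(\psi) = -\frac{\psi(\psi-1)}{g_2}.
\end{equation}
\end{thm}

\subsection{A linear OPE}
The nonlinear terms in \eqref{WW4} can be absorbed into the weight $4$ field. Define
$$J = W^4 - 4\lambda\no{LL} + \tfrac{3}{10}(4\lambda-1)\partial^2L,\qquad Z = W_{(1)}J,\qquad \kappa = \tfrac{16}{5}(8-22\lambda-5\lambda c).$$

\begin{lemma}\label{lem:linear}
We have $L_2J = \frac{\kappa}{4}L$ and
\begin{equation}\label{WJ}
W(z)J(w)\sim \frac{\kappa W(w)}{(z-w)^4} + \frac{\frac{\kappa}{3}\partial W(w)}{(z-w)^3} + \frac{Z(w)}{(z-w)^2} + \frac{\big(\frac25\partial Z - \frac{\kappa}{60}\partial^3W\big)(w)}{z-w}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $L_2W^4 = 5W_{(3)}W = 10L$, $L_2\no{LL} = (c+8)L$ and $L_2\partial^2L = 12L$. For the second, \eqref{LW} gives the following products, which vanish for $n\geq 4$:
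\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
n & 3 & 2 & 1 & 0\\ \hline
W_{(n)}\no{LL} & 15W & 8\partial W & 6\no{LW}+\frac32\partial^2W & 4\no{L\partial W}\\
W_{(n)}\partial^2L & 18W & 16\partial W & 7\partial^2W & 2\partial^3W
\end{array}
\end{equation}
Combining these with \eqref{WW4}, we get $W_{(3)}J = \kappa W$, $W_{(2)}J = \frac{\kappa}{3}\partial W$, and
\begin{align*}
Z &= W^5 - 24\lambda\no{LW} + \tfrac{3}{10}(8\lambda-7)\partial^2W,\\
W_{(0)}J &= \tfrac25\partial\big(W^5 - 24\lambda\no{LW}\big) + \tfrac{1}{15}(4\lambda c+32\lambda-19)\partial^3W.
\end{align*}
Hence $W_{(0)}J - \frac25\partial Z = -\frac{\kappa}{60}\partial^3W$.
\end{proof}

By skew-symmetry, $J_{(n)}W = 0$ for $n\geq 4$, and
\begin{equation}\label{JW}
J_{(3)}W = \kappa W,\qquad J_{(2)}W = \tfrac23\kappa\,\partial W,\qquad J_{(1)}W = Z+\tfrac16\kappa\,\partial^2W.
\end{equation}
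By \eqref{comm}, we have for all $m,n\in\ZZ$
\begin{equation}\label{modes}
[W_{(m)},J_{(n)}] = \frac{3m-2n}{5}\,Z_{(m+n-1)} + \kappa\, q_{m,n}W_{(m+n-3)},
\end{equation}
where $q_{m,n} = \binom{m}{3} - \frac{m+n-2}{3}\binom{m}{2} + \frac{1}{10}\binom{m+n}{3}$ is a rational number. Since $q_{1,3} = q_{0,4} = \frac25$, eliminating $Z$ between these two cases gives
\begin{equation}\label{key}
8[W_{(1)},J_{(3)}] - 3[W_{(0)},J_{(4)}] = 2\kappa W_{(1)}.
\end{equation}

\section{The structure of $\cW(c,\lambda)^{\ZZ_2}$}
Call a field even or odd according as $\theta$ acts on it by $1$ or $-1$. Since $\theta(W^i) = (-1)^iW^i$, the even fields of weight at most $3$ are spanned by $1,L,\partial L$, and the odd fields of weight at most $4$ are spanned by $W,\partial W$.

Recall that $\Omega_d = W_{(5-d)}W$, which is zero for $d<0$. By \eqref{WW}, $W$ generates $\cW(c,\lambda)$. So by Lemma \ref{lem:pairs}, the fields $\Omega_d$ generate $\cW(c,\lambda)^{\ZZ_2}$ over $\CC[c,\lambda]$. Let $\cU_d$ be the subalgebra over $\CC[c,\lambda]$ generated by the $\Omega_j$ with $j<d$. Our task is to find a multiple of $\Omega_d$ in $\cU_d$. For odd $d$, skew-symmetry expresses $2\Omega_d$ through derivatives of lower $\Omega_j$, so
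\begin{equation}\label{odd}
\Omega_d\in\cU_d\qquad\text{for odd } d.
\end{equation}

Note that $\cU_6$ is the subalgebra generated by $L$ and $W^4$. It contains $J$, all even fields of weight at most $5$, and all the fields $W_{(m)}\partial^aW$ with $m,a\geq 0$.

\begin{lemma}\label{lem:six}
The field $\lambda\kappa\,\Omega_6 = \lambda\kappa\no{WW}$ lies in $\cU_6$.
\end{lemma}

\begin{proof}
We apply $J_{(3)}$ in weights $4$, $5$ and $6$ in turn.

\smallskip
\noindent{\it Weight $4$.} Here $\equiv$ denotes congruence modulo the span of $J$ and $\partial^2L$. Thus $W^4\equiv 4\lambda\no{LL}$, and an even total derivative of weight $4$ is congruent to zero. For even $a$ of weight $4$, \eqref{skew} and \eqref{deriv} give $J_{(3)}a\equiv a_{(3)}J$ and $J_{(4)}\partial a\equiv 4J_{(3)}a$. In particular, $J_{(3)}\partial^2L\equiv 6L_0J\equiv 0$. By \eqref{wick} and Lemma \ref{lem:linear},
$$J_{(3)}\no{LL}\equiv(\no{LL})_{(3)}J\equiv 2L_{-2}L_2J = \tfrac{\kappa}{2}\no{LL}.$$
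Applying \eqref{key} to $W$, and using \eqref{WW} and \eqref{JW}, we get
$$6\kappa W^4 = 8J_{(3)}W^4 - 3J_{(4)}\big(\tfrac12\partial W^4-\tfrac{1}{12}\partial^3L\big)\equiv 2J_{(3)}W^4.$$
Therefore
\begin{equation}\label{wt4}
J_{(3)}J\equiv 3\kappa W^4 - 2\lambda\kappa\no{LL}\equiv 10\lambda\kappa\no{LL}.
\end{equation}

\smallskip
\noindent{\it Weight $5$.} Now $\equiv$ denotes congruence modulo the span of $Z$ and $\partial^2W$. Applying \eqref{modes} with $(m,n) = (1,3)$ to $J$ gives
$$W_{(1)}J_{(3)}J\equiv J_{(3)}Z-\tfrac35Z_{(3)}J\equiv\tfrac25J_{(3)}Z,$$
where the last step is skew-symmetry. We have $W_{(1)}J\equiv W_{(1)}\partial^2L\equiv 0$ and $W_{(1)}\no{LL}\equiv 6\no{LW}$ by \eqref{table}. So \eqref{wt4} yields
\begin{equation}\label{wt5}
J_{(3)}Z\equiv 150\lambda\kappa\no{LW}.
\end{equation}

\smallskip
\noindent{\it Weight $6$.} Finally, let $\equiv$ denote congruence modulo $\cU_6$. Applying \eqref{modes} with $m=0$ to $W$ gives
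$$W_{(0)}J_{(n)}W\equiv-\tfrac{2n}{5}Z_{(n-1)}W,\qquad n=1,2.$$
By \eqref{JW}, the case $n=2$ says that $Z_{(1)}W\equiv 0$. Also $Z_{(n)}W\equiv 0$ for $n\geq 2$, since these fields are even of weight at most $5$. So skew-symmetry gives $W_{(1)}Z\equiv 0$ and $Z_{(0)}W\equiv -W_{(0)}Z$. The case $n=1$ now reads $W_{(0)}Z\equiv\frac25W_{(0)}Z$, so $W_{(0)}Z\equiv 0$ as well.

Apply \eqref{key} to $Z$:
$$8W_{(1)}J_{(3)}Z = 8J_{(3)}W_{(1)}Z + 3W_{(0)}J_{(4)}Z - 3J_{(4)}W_{(0)}Z + 2\kappa W_{(1)}Z.$$
Since $J_{(4)}Z$ is a multiple of $\partial W$, every term on the right lies in $\cU_6$. As $W_{(1)}$ maps $Z$ and $\partial^2W$ into $\cU_6$, \eqref{wt5} shows that $\lambda\kappa\,W_{(1)}\no{LW}\equiv 0$. But $W_{(1)}\no{LW} = \no{LW^4}+3\no{WW}$ by \eqref{LW}.
\end{proof}

\begin{lemma}\label{lem:higher}
For each even $d\geq 8$, there are rational numbers $\alpha_d,\beta_d,\gamma_d$ such that
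$$p_d\,\Omega_d\in\cU_d,\qquad\text{where}\quad p_d = c+\alpha_d+\beta_d\lambda+\gamma_d\lambda c.$$
\end{lemma}

\begin{proof}
Let $\equiv$ denote congruence modulo $\cU_d$, and let $S = \QQ+\QQ\lambda+\QQ\lambda c$. Note that $\kappa\in S$. For $T = \QQ$ or $T=S$, let $M_T$ be the $\QQ$-span of the homogeneous odd fields $v$ such that for every $m\in\ZZ$,
$$W_{(m)}v\in
\begin{cases}
\cU_d & \text{if $W_{(m)}v$ has weight less than $d$},\\
T\,\Omega_d+\cU_d & \text{if $W_{(m)}v$ has weight $d$}.
\end{cases}$$
By skew-symmetry, we may replace $W_{(m)}v$ with $v_{(m)}W$ in this definition. Clearly $W\in M_{\QQ}$ and $S\cdot M_{\QQ}\subseteq M_S$. We first show that
\begin{equation}\label{claim}
W_{(m)}(W_{(j)}W)\in M_S\qquad\text{for all } m\in\ZZ \text{ and } 0\leq j\leq 4.
\end{equation}

For $n\geq 1$, \eqref{LW} gives
$$W_{(m)}L_{-n}v = L_{-n}W_{(m)}v + (2n+m-2)W_{(m-n)}v,$$
and $W_{(m)}v$ has smaller weight than the left side. So $M_T$ is stable under $L_{-n}$, and in particular under $\partial$. Now let $u$ be $L$, $\partial^2L$ or $\no{LL}$. By \eqref{wick} and \eqref{deriv}, each $u_{(n)}W$ is a rational combination of fields $L_{-n_1}\cdots L_{-n_r}W$ with $r\geq 0$ and all $n_i\geq 1$. Hence $u_{(n)}W\in M_{\QQ}$.

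Next, $J_{(n)}W\in M_S$ for $n\geq 2$ by \eqref{JW}. If $n\leq 2$ and $W_{(m)}J_{(n)}W$ has weight at most $d$, then $W_{(m)}W$ has weight less than $d$. So $J_{(n)}W_{(m)}W\equiv 0$, and \eqref{modes} gives
$$W_{(m)}J_{(n)}W\equiv\frac{3m-2n}{5}\,Z_{(m+n-1)}W+\kappa\,q_{m,n}W_{(m+n-3)}W.$$
Since $3m-4$ is never zero, the case $n=2$ shows that $Z\in M_S$. The cases $n\leq 1$ then show that $J_{(n)}W\in M_S$ for all $n$. By the definition of $J$, all $W^4_{(n)}W$ lie in $M_S$. For $0\leq j\leq 4$, the field $W_{(j)}W$ is a rational combination of $L$, $W^4$ and their derivatives, so \eqref{claim} follows by skew-symmetry.

Put $X = \Omega_6 = \no{WW}$. For $0\leq i\leq 3$, \eqref{wick} gives
$$X_{(i)}W = \sum_{j=i}^{5}W_{(i-1-j)}(W_{(j)}W) + \sum_{j=0}^{5}W_{(i-1-j)}(W_{(j)}W).$$
By \eqref{claim}, only the two terms with $j=5$ can fall outside $M_S$. Since $W_{(5)}W = c/3$, we get
\begin{equation}\label{XW}
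X_{(i)}W\in\tfrac{2c}{3}\,\partial^{(5-i)}W+M_S.
\end{equation}
Let $e = d-6\geq 2$. Both $X$ and $\Omega_{d-2} = W_{(1-e)}W$ lie in $\cU_d$, so by \eqref{comm},
$$0\equiv X_{(3)}\Omega_{d-2} = W_{(1-e)}X_{(3)}W+\sum_{i=0}^3\binom{3}{i}(X_{(i)}W)_{(4-e-i)}W.$$
Every term has weight $d$. By \eqref{deriv},
$$W_{(1-e)}\partial^{(2)}W\equiv\binom{e}{2}\Omega_d,\qquad (\partial^{(5-i)}W)_{(4-e-i)}W = \binom{e}{5-i}\Omega_d.$$
Substituting \eqref{XW} and using Vandermonde's identity, we find $s\in S$ with
$$\left(\frac{2c}{3}\left[\binom{e}{2}+\binom{e+3}{5}\right]+s\right)\Omega_d\equiv 0.$$
The number in square brackets is positive, so we may rescale to obtain $p_d$.
\end{proof}

The next lemma is needed only to make the localization finite.

\begin{lemma}\label{lem:large}
If $d>48$, then $\Omega_d\in\cU_d$.
\end{lemma}

\begin{proof}
Let $\varphi:\cW(c,\lambda)\to\CC$ be a $\CC$-linear map which vanishes on $\cU_d$ and in all weights other than $d$. It suffices to show that $\varphi(\Omega_d) = 0$. Set
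$$F = \varphi\big(W(z_1)W(z_2)W(z_3)W(z_4)1\big),\qquad P = F\prod_{i<j}(z_i-z_j)^6.$$
By locality, $P$ is symmetric. It has no negative powers of $z_4$, hence none of any $z_i$. Counting weights, $P$ is a homogeneous polynomial of degree $d-12+36 = d+24$.

The Taylor expansion of $(z_1-z_2)^6W(z_1)W(z_2)$ at $z_1=z_2$ is $\sum_{i\geq 0}(z_1-z_2)^i\,\Omega_i(z_2)$, and similarly for $z_3,z_4$. Since $\varphi(\Omega_i(z_2)\Omega_j(z_4)1) = 0$ for $i,j<d$, the polynomial $P$ lies in the ideal $(z_1-z_2,\,z_3-z_4)^d$. Use the coordinates $x_0 = z_1+z_2+z_3+z_4$ and
$$x_1 = z_1+z_2-z_3-z_4,\qquad x_2 = z_1-z_2+z_3-z_4,\qquad x_3 = z_1-z_2-z_3+z_4.$$
Then $P\in(x_2,x_3)^d$, and by symmetry $P$ also lies in $(x_1,x_3)^d$ and $(x_1,x_2)^d$. So in each monomial of $P$, any two of the exponents of $x_1,x_2,x_3$ add up to at least $d$. Such a monomial has degree at least $3d/2>d+24$. Therefore $P=0$.

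Since $F$ lies in a field of iterated Laurent series, $F=0$. Thus $\varphi$ kills all fields $W_{(a)}W_{(b)}\Omega_d$. By \eqref{borcherds} with $p=0$, the field $(W_{(3)}W)_{(1)}\Omega_d = 2L_0\Omega_d = 2d\,\Omega_d$ is a linear combination of these.
\end{proof}

The main theorem now follows by induction on the weight.

\begin{thm}\label{thm:main}
Let $R$ be the ring obtained from $\CC[c,\lambda]$ by inverting $125-32\lambda(c+2)$ and the polynomials $p_8,p_{10},\dots,p_{48}$ of Lemma \ref{lem:higher}. Let $R'$ be obtained from $R$ by inverting $\lambda$ and $8-22\lambda-5\lambda c$. Then $\cW(c,\lambda)^{\ZZ_2}$ is generated over $R$ by $W^4$ and $\no{W^3W^3}$, and it is generated over $R'$ by $W^4$ alone.
\end{thm}

\begin{proof}
Over $R$, the subalgebra generated by $W^4$ contains $L$ by \eqref{W4W4}, so it contains $\cU_6$. For $d\geq 7$ we have $\Omega_d\in R\otimes\cU_d$, by \eqref{odd} and Lemmas \ref{lem:higher} and \ref{lem:large}. By induction on $d$, the subalgebra generated by $W^4$ and $\Omega_6$ contains every $\Omega_d$. It is therefore the whole orbifold, by Lemma \ref{lem:pairs}. Over $R'$, Lemma \ref{lem:six} shows that $\Omega_6$ is itself generated by $W^4$.
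\end{proof}

To pass to the $Y$-algebras, we must check that none of the inverted polynomials vanishes identically on the curve \eqref{curve}.

\begin{cor}\label{cor:main}
Suppose that $n\geq 4$ and $m=0$, or that $n,m\geq 1$. After inverting one nonzero polynomial in $\psi$ in the base ring of Theorem \ref{thm:CL}, $\cC^{\psi}(n,m)^{\ZZ_2}$ is generated by $W^4$. Moreover, for all but finitely many $\psi\in\CC$, the field $W^4$ generates the orbifold of $\cW(c(\psi),\lambda(\psi))$ and of its simple graded quotient.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} remains true after base change to any $R'$-algebra. It also passes to the simple graded quotient, since the kernel is $\theta$-stable and the even part maps onto the even part. So it suffices to show that each of the finitely many polynomials inverted in $R'$ is a nonzero function of $\psi$. This is clear for $\lambda$.

Expanding gives $g_s = t^3-s^2t(\psi^2-\psi+1)+s^3\psi(\psi-1)$, and hence
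$$\lambda c = \frac{g_1}{g_2},\qquad 8-22\lambda-5\lambda c = \frac{3g_3}{g_2}.$$
The polynomial $g_3 = (t-3)(t-3\psi+3)(t+3\psi)$ is zero only for $(n,m) = (3,0)$, which is excluded.

Suppose that $N = n+m\geq 3$. At $\psi=0$ we have $g_s = -N(N^2-s^2)$. So $c$ has a pole there, while $\lambda = 0$ and $\lambda c = \frac{N^2-1}{N^2-4}\leq\frac85$. Thus every $p_d$ has a pole at $\psi=0$, and $125-32\lambda(c+2)$ is positive there.

The only remaining case is $n=m=1$, where
$$c = \frac{2(\psi-3)}{\psi},\qquad \lambda = \frac{\psi-1}{(\psi-4)(3\psi-2)}.$$
At the two poles of $\lambda$, the function $c$ takes the distinct values $\frac12$ and $-7$. It follows that $1,c,\lambda,\lambda c$ are linearly independent functions of $\psi$. Each inverted polynomial is a nontrivial linear combination of them.
\end{proof}

We do not claim that $R'$ is the smallest possible localization. The bound $48$ is crude, and a further calculation in \cite{ALII} shows that $125-32\lambda(c+2)$ need not be inverted. It would be interesting to know exactly at which points $(c,\lambda)$ the field $W^4$ fails to generate the orbifold. Theorem \ref{thm:main} confines these points to finitely many curves, each of degree at most one in $c$ and in $\lambda$.

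\end{document}
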